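\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Limits of Bessel functions of large rank]{A short proof of the limit theorems for Bessel functions of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Assiotis--Najnudel and Brennecken--R\"osler, by which Bessel functions of type $A_{n-1}$ and $B_n$ converge as $n\to\infty$ exactly along Vershik--Kerov sequences of spectral parameters. Starting from the differential equation which defines the Dunkl kernel, we show that the Bessel function differs from an elementary product by $O(n^{-1/2})$. This one estimate yields both sufficiency and necessity of the Vershik--Kerov conditions. No Jack polynomials are used. In type $A$ we obtain convergence on the largest possible strip.
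\end{abstract}

\maketitle

\section{Introduction}

Spherical functions of infinite-dimensional groups can often be found as limits of finite-dimensional ones. This idea of Vershik and Kerov leads to the study of special functions in a growing number of variables. The model case for us is the space of infinite complex Hermitian matrices. Its positive definite spherical functions were classified by Pickrell \cite{Pi91}, and Olshanski and Vershik \cite{OV96} obtained them as limits of Fourier transforms of orbital measures.

These Fourier transforms are the Bessel functions of the root system $A_{n-1}$ with multiplicity $k=1$. Rectangular matrices lead in the same way to the root system $B_n$. For arbitrary $k>0$, the convergent sequences of Bessel functions and their limits were determined by Assiotis and Najnudel \cite{AN21} in type $A$, and by Brennecken and R\"osler \cite{BR24} in types $A$ and $B$. The purpose of this paper is a simpler proof of the two main results of \cite{BR24}, Theorems 3.6 and 4.1 there.

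The proof in \cite{AN21} works with random interlacing arrays and a product formula for Bessel functions. The proof in \cite{BR24} follows \cite{OV96, OO98}. It rests on the expansion of the Bessel functions in Jack polynomials, together with their stability, evaluation formula and Cauchy identity and, in type $B$, the positivity of their coefficients. Necessity is obtained from a separate comparison of moments. More recently, Yao \cite{Ya25} reproved the convergence, and extended it to type $D$, by determining the leading terms of the Dunkl bilinear form on products of power sums.

We need none of these tools. Our proof in type $A$ is built on the estimate
\begin{equation}\label{intro}
J_{A_{n-1}}\bigl(\lambda,(z_1,\ldots,z_r,0,\ldots,0)\bigr)=\prod_{j=1}^r\prod_{l=1}^n\Bigl(1-\frac{\lambda_lz_j}{kn}\Bigr)^{-k}+O(n^{-1/2}),
\end{equation}
which holds as long as the first two power sums of $\lambda/n$ stay bounded. The product is the Cauchy kernel which also appears in \cite{OO98,BR24}, but we reach it without expanding either side. Along a ray, the Dunkl kernel solves a linear differential equation on the orbit of $\lambda$. We pair this equation with the test function $\xi\mapsto\prod_{j\le r}(1-tz_j\xi_j/kn)^{-1}$ and obtain, up to a small error, a scalar equation of first order. Its solution is the product in \eqref{intro}. Sufficiency of the Vershik--Kerov conditions follows by taking the limit of the product, and necessity by applying \eqref{intro} to a rescaled $\lambda$. In type $B$ only the test function changes.

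The estimate is proved for both types at once in Section \ref{Bessel}, and the limit theorems are deduced in Sections \ref{typeA} and \ref{typeB}. In type $A$ the domain of convergence comes out larger than in \cite{AN21,BR24}: its width no longer shrinks with $r$. We use the Vershik--Kerov conditions in the form of \cite{OV96,AN21}, since their wording in \cite{BR24} needs a small correction; see Remarks \ref{remA}.

Let us finally record what we borrow. The differential equation along rays, and its use for norm estimates, go back to de Jeu \cite{dJ93}. It was applied to large arguments at fixed rank in \cite{RdJ02}, and it is interpreted through a Markov chain on the orbit in \cite{JJLW26}. Our choice of test function is in the spirit of the perturbed test function method of homogenization theory, see e.g.\ \cite{Ev89}. Inequality \eqref{barta} is a discrete form of Barta's inequality, Lemma \ref{VKlemma} is known, and the rescaling in Lemma \ref{necessity} is the usual device from the convergence of types theorem. What is new, to our knowledge, is Lemma \ref{comparison} and its use for large rank.

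\section{Bessel functions and a comparison lemma}\label{Bessel}

Let $n\ge2$, and let $R\subset\R^n$ be one of the root systems $A_{n-1}$ and $B_n$, with positive roots $R_+=\{e_j-e_l:j<l\}$ and $R_+=\{e_j\pm e_l:j<l\}\cup\{e_1,\ldots,e_n\}$, respectively. We write $\sigma_\rho$ for the reflection in a root $\rho$ and $W$ for the Weyl group. The multiplicity $k_\rho$ equals a fixed number $k>0$ on the roots $e_j\pm e_l$, and $k'\ge0$ on the roots $e_j$. With $\langle y,z\rangle=\sum_j y_jz_j$, the Dunkl operators are
$$T_yf(z)=\partial_yf(z)+\sum_{\rho\in R_+}k_\rho\langle\rho,y\rangle\frac{f(z)-f(\sigma_\rho z)}{\langle\rho,z\rangle}.$$
The Dunkl kernel \cite{Du91,Op93} is the entire function $E$ on $\C^n\times\C^n$ with
\begin{equation}\label{eigen}
T_yE(\lambda,\cdot\,)=\langle\lambda,y\rangle E(\lambda,\cdot\,)\quad(y\in\C^n),\qquad E(\lambda,0)=1.
\end{equation}
It satisfies $E(w\lambda,wz)=E(\lambda,z)$ for $w\in W$ and $E(\tau\lambda,z)=E(\lambda,\tau z)$ for $\tau\in\C$. The Bessel function is $J(\lambda,z)=|W|^{-1}\sum_{w\in W}E(w\lambda,z)$. A vector $z\in\C^r$ with $r\le n$ is always identified with $(z,0,\ldots,0)\in\C^n$.

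We quote one further fact, which is needed only for the necessity of the Vershik--Kerov conditions. By \cite{Ro99}, for $\lambda\in\R^n$ there is a compactly supported probability measure $\mu$ on $\R$ with
\begin{equation}\label{posdef}
J(i\lambda,x)=\int_\R e^{ixy}\,d\mu(y)\qquad(x\in\R).
\end{equation}

Fix $\lambda\in\R^n$, with Euclidean norm $|\lambda|$. For a function $f$ on the finite set $W\lambda$, let $[f]$ be its mean value, and put
$$\|f\|=[\,|f|^2\,]^{1/2},\qquad Lf=\sum_{\rho\in R_+}k_\rho\,(f-f\circ\sigma_\rho).$$
Reflections are involutions of $W\lambda$, so $[fLg]=[gLf]$. Moreover,
\begin{equation}\label{barta}
[\,\bar fLf\,]\ \ge\ [\,|f|^2\,Lg/g\,]\qquad\text{whenever }g>0.
\end{equation}
Indeed, for each reflection $\sigma$ we have
$$2\re\bigl(\bar f\cdot f\circ\sigma\bigr)\le|f|^2\,\frac{g\circ\sigma}{g}+|f\circ\sigma|^2\,\frac{g}{g\circ\sigma},$$
and the two terms on the right have the same mean.

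For $z\in\C^n$, consider the functions $u_t(\xi)=E(\xi,tz)$ of $\xi\in W\lambda$. Then $u_0=1$, $[u_1]=J(\lambda,z)$, and
\begin{equation}\label{ode}
\partial_tu_t=H_tu_t\quad(t>0),\qquad\text{where }\ H_t=\langle\xi,z\rangle-t^{-1}L.
\end{equation}
If all $\langle\rho,z\rangle$ are non-zero, this is \eqref{eigen} with $y=z$, evaluated at the point $tz$. The general case follows by continuity.

The next lemma says that an exact solution of a problem in one coordinate gives an approximate formula for $J$. By a \emph{box} we mean a compact rectangle in $\C$ which contains $0$ and has sides parallel to the axes.

\begin{lemma}\label{comparison}
Let $M\ge1$, let $K\subset\{|\zeta|\le M\}$ be a box, and let $\eta\ge0$ satisfy $\eta|\lambda|\le M$. Let $c(\zeta)$ and $h(\zeta,s)$ be holomorphic in $\zeta$ near $K$, where $s$ runs through the coordinates of the points of $W\lambda$. Assume that $h(0,s)=1$ and that for all $\zeta\in K$,
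\begin{enumerate}
\item[(a)] each of the functions $f(\xi)=h(\zeta,\xi_j)$ satisfies $\,\zeta\xi_jf-Lf=\zeta c(\zeta)$;
\item[(b)] $|c(\zeta)|\le M$ and $\,|\partial_\zeta h(\zeta,s)|\le\eta|s|$;
\item[(c)] $h(\zeta,s)\ge1/M$ if $\zeta$ is real.
\end{enumerate}
Then for $r\le n$ and $z\in K^r$,
$$\Bigl|J(\lambda,z)-\prod_{j=1}^r\exp\int_0^{z_j}c(\zeta)\,d\zeta\Bigr|\le\frac{C}{\sqrt n},$$
where $C$ depends only on $k,r$ and $M$.
\end{lemma}

\begin{proof}
All constants depend only on $k,r,M$, and $0\le t\le1$. On $W\lambda$ we define
$$\varepsilon(\xi)=\eta\,(\xi_1^2+\ldots+\xi_r^2)^{1/2},\qquad h_j(\xi)=h(tz_j,\xi_j),\qquad v_t=h_1\cdots h_r.$$
Then $\varepsilon\le M$, and $\|\varepsilon\|\le M\sqrt{r/n}$ because $[\xi_j^2]=|\lambda|^2/n$. By (b) we have, pointwise on $W\lambda$,
\begin{equation}\label{small}
h_j=1+O(t\varepsilon),\qquad v_t=1+O(t\varepsilon),\qquad\partial_tv_t=O(\varepsilon).
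\end{equation}

(1) We first compute $H_tv_t$. If a reflection $\sigma$ changes at most one of the coordinates $\xi_1,\ldots,\xi_r$, then
$$v_t-v_t\circ\sigma=\sum_{j=1}^r(h_j-h_j\circ\sigma)\prod_{l\ne j}h_l.$$
The remaining reflections belong to roots $e_j\pm e_l$ with $j<l\le r$. There are fewer than $r^2$ of them, they have multiplicity $k$, and they leave $\varepsilon$ invariant. For these, both sides are $O(t\varepsilon)$ by \eqref{small}. Hence $Lv_t=\sum_j(Lh_j)\prod_{l\ne j}h_l+O(t\varepsilon)$. Put $q(t)=\sum_jz_jc(tz_j)$, so that $|q|\le rM^2$. Using (a) with $\zeta=tz_j$ and then \eqref{small}, we get for $t>0$
\begin{equation}\label{Hv}
H_tv_t=\sum_{j=1}^rz_jc(tz_j)\prod_{l\ne j}h_l+O(\varepsilon)=q(t)\,v_t+O(\varepsilon).
\end{equation}

(2) Next we bound $\|u_t\|$. Let $\widetilde H_t$ and $\widetilde v_t$ be formed with $\re z\in K^r$ in place of $z$. By (c) we have $\widetilde v_t\ge M^{-r}$, so \eqref{Hv} gives $\widetilde H_t\widetilde v_t\le C_1\widetilde v_t$. From \eqref{ode} and \eqref{barta},
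$$\tfrac12\,\partial_t\|u_t\|^2=[\,\bar u_t\widetilde H_tu_t\,]\le[\,|u_t|^2\,\widetilde H_t\widetilde v_t/\widetilde v_t\,]\le C_1\|u_t\|^2.$$
Therefore $\|u_t\|\le e^{C_1}$.

\smallskip
(3) Let $F(t)=[u_tv_t]$. By \eqref{ode}, the symmetry of $L$, the estimates \eqref{small} and \eqref{Hv}, and the Cauchy--Schwarz inequality,
$$F'(t)=[\,u_t\,(H_tv_t+\partial_tv_t)\,]=q(t)F(t)+O(n^{-1/2}).$$
As $F(0)=1$ and $q$ is bounded, it follows that $F(1)=\exp\int_0^1q(t)\,dt+O(n^{-1/2})$. The exponential is the product in the assertion. Finally, $F(1)-J(\lambda,z)=[u_1(v_1-1)]=O(n^{-1/2})$, again by Cauchy--Schwarz.
\end{proof}

\section{Limits in type $A$}\label{typeA}

For $a\in\R^n$ let $p_m(a)=\sum_la_l^m$, $m\ge1$. A symmetric function is a polynomial in these power sums. We list the positive entries of $a$ as $a_1^+\ge a_2^+\ge\ldots$ and the moduli of its negative entries as $a_1^-\ge a_2^-\ge\ldots\,$, and continue both lists by zeros.

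\begin{definition}\label{VK}
Let $\lambda(n)\in\R^n$ and $a(n)=\lambda(n)/n$. We call $(\lambda(n))$ a \emph{Vershik--Kerov sequence}, or VK sequence, if the finite limits
$$\alpha_l^\pm=\lim_{n\to\infty}a(n)_l^\pm\quad(l\ge1),\qquad\beta=\lim_{n\to\infty}p_1(a(n)),\qquad\delta=\lim_{n\to\infty}p_2(a(n))$$
exist. By Fatou's lemma, $\gamma=\delta-\sum_l(\alpha_l^+)^2-\sum_l(\alpha_l^-)^2$ is then non-negative. Let $\alpha=(\alpha_l)_{l\ge1}$ list the non-zero numbers among the $\alpha_l^+$ and $-\alpha_l^-$ by decreasing modulus, followed by zeros if there are only finitely many. We call $\omega=(\alpha,\beta,\gamma)$ the parameters of the sequence.
\end{definition}

Throughout, powers are principal values and $k/0=\infty$.

\begin{theorem}\label{mainA}
Let $k>0$, $\lambda(n)\in\R^n$ and $\varphi_n=J_{A_{n-1}}(i\lambda(n),\cdot\,)$. The following are equivalent.
\begin{enumerate}
\item[(1)] $(\lambda(n))$ is a VK sequence.
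\item[(2)] $(\varphi_n)$ converges locally uniformly on $\R^r$ for every $r$.
\item[(3)] $(\varphi_n)$ has a pointwise limit on $\R$ which is continuous at $0$.
\item[(4)] For every $r$, each Taylor coefficient of $\varphi_n$ at $0\in\R^r$ converges.
\item[(5)] $f(\lambda(n))/n^{\deg f}$ converges for every symmetric function $f$.
\end{enumerate}
If they hold and $(\alpha,\beta,\gamma)$ are the parameters of $(\lambda(n))$, then for every $r$,
\begin{equation}\label{limitA}
\lim_{n\to\infty}\varphi_n(z)=\prod_{j=1}^re^{i\beta z_j-\frac{\gamma}{2k}z_j^2}\prod_{l=1}^\infty\frac{e^{-i\alpha_lz_j}}{(1-i\alpha_lz_j/k)^k}
\end{equation}
locally uniformly on $\{z\in\C^r:\,-k/\alpha_1^+<\im z_j<k/\alpha_1^-\text{ for all }j\}$.
\end{theorem}

\begin{remarks}\label{remA}
(1) This domain contains the domain $\|\im z\|_\infty<k/(r|\alpha_1|)$ of \cite{AN21,BR24}. The strip cannot be widened, since the limit is singular at $z_j=-ik/\alpha_l$ whenever $\alpha_l\neq0$.

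\smallskip
(2) In \cite[Definition 3.1]{BR24}, the entries of $\lambda(n)$ form a single list of decreasing modulus, with positive entries first in case of a tie, and each $a(n)_l$ is required to converge instead of each $a(n)_l^\pm$. Such a sequence satisfies Definition \ref{VK} with the same parameters, up to the order of the $\alpha_l$. Indeed, the convergence is uniform in $l$ because $l\,a(n)_l^2\le p_2(a(n))$, and $a\mapsto a_l^\pm$ is continuous in the supremum norm.

Conversely, for a VK sequence ordered in this way, $|a(n)_l|\to|\alpha_l|$ and every non-zero limit point of $(a(n)_l)_n$ is an entry of $\alpha$. So the two definitions agree unless $\alpha$ has two non-zero entries with sum zero. In that case they can differ. For
$$\lambda(n)=(-1)^n\,(n+1,-n,0,\ldots,0)$$
we have $p_m(a(n))\to1+(-1)^m$, so that (5) holds, while $a(n)_1$ oscillates. Condition (1) must therefore be read as in Definition \ref{VK}. This is also the intended meaning, by \cite[Remark 3.2]{BR24}.
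\end{remarks}

The proof has three steps: the estimate \eqref{intro}, the limit of the product, and a rescaling argument. For $a\in\R^n$ and for parameters $\omega$ we put
$$\Phi_a(\zeta)=\prod_{l=1}^n\Bigl(1-\frac{a_l\zeta}{k}\Bigr)^{-k},\qquad\Psi_\omega(\zeta)=e^{\beta\zeta+\frac{\gamma}{2k}\zeta^2}\prod_{l=1}^\infty\frac{e^{-\alpha_l\zeta}}{(1-\alpha_l\zeta/k)^k}.$$
The logarithmic derivative of $\Phi_a$ is
\begin{equation}\label{logder}
\frac{\Phi_a'(\zeta)}{\Phi_a(\zeta)}=\sum_l\frac{a_l}{1-a_l\zeta/k}=p_1(a)+\frac\zeta k\sum_l\frac{a_l^2}{1-a_l\zeta/k},
\end{equation}
with Taylor series $\sum_{m\ge0}p_{m+1}(a)(\zeta/k)^m$.

\begin{proposition}\label{estA}
Let $K$ be a box, $M\ge1$, $\lambda\in\R^n$ and $a=\lambda/n$. Assume that $|p_1(a)|\le M$, $p_2(a)\le M$, and $1-a_l\re\zeta/k\ge1/M$ for all $l$ and all $\zeta\in K$. Then for $r\le n$ and $z\in K^r$,
$$\Bigl|J_{A_{n-1}}(\lambda,z)-\prod_{j=1}^r\Phi_a(z_j)\Bigr|\le\frac{C}{\sqrt n},\qquad C=C(k,r,M,K).$$
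\end{proposition}

\begin{proof}
We apply Lemma \ref{comparison} with
$$h(\zeta,s)=\Bigl(1-\frac{\zeta s}{kn}\Bigr)^{-1},\qquad c=\Phi_a'/\Phi_a.$$
For $f(\xi)=h(\zeta,\xi_j)$ we have $Lf=knf-k\sum_lh(\zeta,\lambda_l)$ and $(\zeta\xi_j-kn)f=-kn$. Thus
$$\zeta\xi_jf-Lf=k\sum_l\bigl(h(\zeta,\lambda_l)-1\bigr)=\zeta c(\zeta),$$
which is (a). On $K$ we have $|h|\le M$. Hence $c$ is bounded by \eqref{logder}, and $|\partial_\zeta h|\le\eta|s|$ with $\eta=M^2/(kn)$, where $\eta|\lambda|\le M^{5/2}/k$. For real $\zeta\in K$ we have $0<1/h\le1+|\zeta|\sqrt M/k$. So all hypotheses of the lemma hold with a constant depending only on $k,M,K$.
\end{proof}

The following lemma does not involve Bessel functions. It is known, see \cite[Proposition 2.3]{AN21} and \cite[Section 3]{BR24}. The argument with entire functions is in the tradition of Lindwart and P\'olya, cf.\ \cite{As22}.

\begin{lemma}\label{VKlemma}
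A sequence $(\lambda(n))$ is a VK sequence if and only if $p_m(a(n))$ converges for every $m\ge1$. In this case $\Phi_{a(n)}\to\Psi_\omega$ uniformly on every box $K$ in the strip
$$\Sigma=\{\zeta\in\C:\,-k/\alpha_1^-<\re\zeta<k/\alpha_1^+\}.$$
\end{lemma}

\begin{proof}
Let $(\lambda(n))$ be a VK sequence. Choose a compact interval $I$ containing $[-\alpha_1^-,\alpha_1^+]$ in its interior, such that $s\re\zeta<k$ on $I\times K$. For large $n$, all entries of $a(n)$ lie in $I$. Let $f$ be continuous on $I\times K$ with $|f(s,\zeta)|\le C|s|^3$. Since $l\,(a(n)_l^\pm)^2\le p_2(a(n))$, the terms $f(\pm a(n)_l^\pm,\zeta)$ are $O(l^{-3/2})$, uniformly in $n$ and $\zeta$. By dominated convergence,
$$\sum_lf(a(n)_l,\zeta)\longrightarrow\sum_lf(\alpha_l,\zeta)\qquad\text{uniformly on }K.$$
The choice $f=s^m$ shows that $p_m(a(n))$ converges for $m\ge3$. For the choice $f=-k\log(1-s\zeta/k)-s\zeta-s^2\zeta^2/(2k)$ we have
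$$\Phi_a(\zeta)=\exp\Bigl(p_1(a)\zeta+\frac{p_2(a)}{2k}\zeta^2+\sum_lf(a_l,\zeta)\Bigr),$$
and we obtain $\Phi_{a(n)}\to\Psi_\omega$.

Conversely, assume that all $p_m(a(n))$ converge. By Newton's identities, so do the coefficients of the polynomials $P_n(\zeta)=\prod_l(1-a(n)_l\zeta)$. The inequality $|1-w|^2\le\exp(-2\re w+|w|^2)$ gives
$$|P_n(\zeta)|\le\exp\bigl(|p_1(a(n))\,\zeta|+\tfrac12p_2(a(n))|\zeta|^2\bigr).$$
Hence $P_n$ converges locally uniformly to an entire function $P$ with $P(0)=1$. By Hurwitz's theorem, $P$ has only real zeros, and $1/a(n)_l^+$ tends to the $l$-th positive zero of $P$, counted with multiplicity, or to $\infty$ if there is none. So $a(n)_l^+$ converges. The negative zeros give the same for $a(n)_l^-$.
\end{proof}

\begin{lemma}\label{necessity}
Each of the conditions {\rm(3)} and {\rm(4)} of Theorem \ref{mainA} implies that $p_m(a(n))$ converges for every $m\ge1$.
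\end{lemma}

\begin{proof}
We consider $\varphi_n$ as a function of one variable. By \eqref{posdef}, it is the characteristic function of a probability measure $\mu_n$. The sequence $(\mu_n)$ is tight: under (3) by L\'evy's continuity theorem, and under (4) because the second moments $-\varphi_n''(0)$ are bounded.

Put $m_n=\max\{1,|p_1(a(n))|,p_2(a(n))^{1/2}\}$. Let $s_n\ge m_n$ be arbitrary and $b(n)=a(n)/s_n$. We apply Proposition \ref{estA} to $\lambda(n)/s_n$, with $M=2$ and the box $|\re\zeta|,|\im\zeta|\le k/2$. This gives
\begin{equation}\label{scaled}
\varphi_n(z/s_n)-\Phi_{b(n)}(iz)\longrightarrow0\qquad\text{uniformly for }|z|\le k/2.
\end{equation}
On this disc $|\Phi_{b(n)}|\le e^k$, by \eqref{logder}. Suppose that along some subsequence, $\varphi_n(z/s_n)$ converges for all real $z$, or converges coefficientwise. Then the Taylor coefficients of $\Phi_{b(n)}$ converge along it, by \eqref{scaled} and Vitali's theorem or Cauchy's estimates, respectively. Since $\Phi_{b(n)}(0)=1$, so do those of the logarithmic derivative, and hence all $p_m(b(n))$ converge.

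Take first $s_n=m_n$, and suppose that $m_n\to\infty$ along a subsequence. Along it, $\varphi_n(x/m_n)\to1$ for all real $x$ by tightness. Thus $\Phi_{b(n)}\to1$, and all $p_m(b(n))$ tend to $0$. This is impossible, since $\max\{|p_1(b(n))|,p_2(b(n))\}=1$ whenever $m_n>1$. Hence $s=\sup_nm_n$ is finite. Now take $s_n=s$. Then (3) or (4) shows that $p_m(a(n))=s^mp_m(b(n))$ converges for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Condition (5) amounts to the convergence of all $p_m(a(n))$. So it is equivalent to (1) by Lemma \ref{VKlemma}, and it follows from either (3) or (4) by Lemma \ref{necessity}.

Assume (1), and let $K\subset\Sigma$ be a box. Since $a(n)_1^\pm\to\alpha_1^\pm$, the hypotheses of Proposition \ref{estA} hold for all large $n$ with a fixed $M$. Together with Lemma \ref{VKlemma}, this gives
$$\varphi_n(z)=J_{A_{n-1}}(\lambda(n),iz)\longrightarrow\prod_{j=1}^r\Psi_\omega(iz_j)\qquad\text{uniformly for }iz\in K^r.$$
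Every compact subset of $\Sigma$ lies in such a box, so \eqref{limitA} holds as stated. It implies (2), (3) and (4).
\end{proof}

\section{Limits in type $B$}\label{typeB}

We now write $J_{B_n}(\kappa;\lambda,z)$ for the Bessel function of type $B_n$ with multiplicity $\kappa=(k',k)$. The value $k>0$ is fixed, while $k'$ may depend on $n$ in an arbitrary way. Squares of vectors are taken componentwise.

\begin{theorem}\label{mainB}
Let $\kappa_n=(k_n',k)$ with $k_n'\ge0$, and put $\nu_n=k_n'+k(n-1)+\frac12$. Let $\lambda(n)\in\R^n$ have non-negative, decreasing entries, and let $\varphi_n=J_{B_n}(\kappa_n;i\lambda(n),\cdot\,)$. The following are equivalent.
\begin{enumerate}
\item[(1)] $(\lambda(n)^2/\nu_n)$ is a VK sequence.
\item[(2)] $(\varphi_n)$ converges locally uniformly on $\R^r$ for every $r$.
\item[(3)] $(\varphi_n)$ has a pointwise limit on $\R$ which is continuous at $0$.
\item[(4)] For every $r$, each Taylor coefficient of $\varphi_n$ at $0\in\R^r$ converges.
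\item[(5)] $f(\lambda(n)^2)/(n\nu_n)^{\deg f}$ converges for every symmetric function $f$.
\end{enumerate}
If they hold, then the parameters of $(\lambda(n)^2/\nu_n)$ satisfy $\alpha_l\ge0$ and $\gamma=0$, and for every $r$,
\begin{equation}\label{limitB}
\lim_{n\to\infty}\varphi_n(z)=\prod_{j=1}^re^{-\beta z_j^2/4}\prod_{l=1}^\infty\frac{e^{\alpha_lz_j^2/4}}{\bigl(1+\alpha_lz_j^2/(4k)\bigr)^k}
\end{equation}
locally uniformly on $\{z\in\C^r:\|\im z\|_\infty<2\sqrt{k/\alpha_1}\,\}$.
\end{theorem}

We begin with the analogue of Proposition \ref{estA}.

\begin{proposition}\label{estB}
Let $K$ be a box, $M\ge1$ and $0<\theta<1$. For $\lambda\in\R^n$ put $N=2k'+2k(n-1)$ and $a=2\lambda^2/(nN)$. Assume that $p_1(a)\le M$, and that $a_l(\re\zeta)^2\le4k\theta^2$ for all $l$ and all $\zeta\in K$. Then for $n\ge\max\{r,1/(1-\theta)\}$ and $z\in K^r$,
$$\Bigl|J_{B_n}(\kappa;\lambda,z)-\prod_{j=1}^r\Phi_a(z_j^2/4)\Bigr|\le\frac{C}{\sqrt n},\qquad C=C(k,r,M,\theta,K).$$
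In particular, $C$ does not depend on $k'$.
\end{proposition}

\begin{proof}
On a function of the single coordinate $\xi_j$, the operator $L$ acts by
$$Lf(\xi_j)=k'\bigl(f(\xi_j)-f(-\xi_j)\bigr)+k\sum_{l\ne j}\bigl(2f(\xi_j)-f(\xi_l)-f(-\xi_l)\bigr).$$
So $Lf=Nf$ if $f$ is odd, and $Lf=2knf-2k\sum_lf(\lambda_l)$ if $f$ is even. We apply Lemma \ref{comparison} with
$$h(\zeta,s)=\Bigl(1+\frac{\zeta s}{N}\Bigr)g(\zeta,s),\qquad\text{where }\ g(\zeta,s)=\Bigl(1-\frac{\zeta^2s^2}{2knN}\Bigr)^{-1},$$
and with $c(\zeta)=\frac\zeta2\sum_la_l\,g(\zeta,\lambda_l)$, the logarithmic derivative of $\zeta\mapsto\Phi_a(\zeta^2/4)$. For $s=\xi_j$, the terms of $\zeta sh-Lh$ which are odd in $s$ cancel. The even terms give
$$\Bigl(\frac{\zeta^2s^2}{N}-2kn\Bigr)g(\zeta,s)+2k\sum_lg(\zeta,\lambda_l)=2k\sum_l\bigl(g(\zeta,\lambda_l)-1\bigr)=\zeta c(\zeta).$$
This is (a).

Let $s=\pm\lambda_l$ and $\zeta\in K$. Then $1/g=1-a_l\zeta^2/(4k)$ has real part at least $1-\theta^2$, so $g$ and $c$ are bounded. Put $\eta_0=(nN)^{-1/2}$. Then $\eta_0^2|\lambda|^2\le M/2$, and $|s|/N\le\eta_0|s|/\sqrt k$ because $N\ge kn$. Therefore
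$$\partial_\zeta h=\frac sN\,g+\Bigl(1+\frac{\zeta s}{N}\Bigr)\frac{\zeta(\eta_0s)^2}{k}\,g^2=O(\eta_0|s|),$$
which gives (b). If $\zeta$ is real, then $g\ge1$ and
$$\Bigl(\frac{\zeta s}{N}\Bigr)^2=\frac{a_l\zeta^2n}{2N}\le\frac{\theta^2n}{n-1}\le\theta.$$
Hence $h\ge1-\sqrt\theta$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
The vector attached to $\lambda(n)$ in Proposition \ref{estB} is $a(n)=\lambda(n)^2/\bigl(n(\nu_n-\frac12)\bigr)$. It differs from $\lambda(n)^2/(n\nu_n)$ by a factor tending to $1$. So (1) means that $(n\,a(n))$ is a VK sequence, with the same parameters, and (5) means that all $p_m(a(n))$ converge. These conditions are equivalent by Lemma \ref{VKlemma}.

Assume (1). Since $0\le a(n)_l\le p_1(a(n))/l$, we have $\alpha_l\ge0$, and dominated convergence gives $\delta=\sum_l\alpha_l^2$, that is, $\gamma=0$. On a box $K$ in the strip $|\re\zeta|<2\sqrt{k/\alpha_1}$, Proposition \ref{estB} applies for all large $n$ with fixed $M$ and $\theta$. The map $\zeta\mapsto\zeta^2/4$ takes $K$ to a compact subset of $\Sigma=\{\re\zeta<k/\alpha_1\}$. By Lemma \ref{VKlemma}, we obtain $\varphi_n(z)\to\prod_j\Psi_\omega(-z_j^2/4)$ uniformly for $iz\in K^r$. This proves \eqref{limitB}, and with it (2), (3) and (4).

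Clearly (2) implies (3). Finally, assume (3) or (4), and define $m_n$, $s_n$ and $b(n)=a(n)/s_n$ as in the proof of Lemma \ref{necessity}. We apply Proposition \ref{estB} to $\lambda(n)/\sqrt{s_n}$, with $M=1$, $\theta=\frac12$ and the box $|\re\zeta|,|\im\zeta|\le\sqrt k$. This gives
$$\varphi_n(z/\sqrt{s_n})-\Phi_{b(n)}(-z^2/4)\longrightarrow0\qquad\text{uniformly for }|z|\le\sqrt k.$$
The even Taylor coefficients of $z\mapsto\Phi_{b(n)}(-z^2/4)$ are fixed non-zero multiples of the coefficients of $\Phi_{b(n)}$. So the proof of Lemma \ref{necessity} applies with this relation in place of \eqref{scaled}: the choice $s_n=m_n$ and tightness show that $(m_n)$ is bounded, and the choice $s_n=\sup_lm_l$ then yields (5).
\end{proof}

\end{document}
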